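\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem*{cnj}{Geometric Arveson-Douglas Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\df}{\operatorname{def}}

\begin{document}
\title[Quotient submodules over domains of finite type]{Failure of essential normality of quotient submodules over pseudoconvex domains of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A13; Secondary 46H25; 32T25; 32A36.}
\keywords{Hilbert module; Essential normality; Arveson-Douglas Conjecture; Finite type; Plurisubharmonic polynomial.}

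\begin{abstract}
We show that the Arveson-Douglas Conjecture, recently proved on the unit ball, does not extend to pseudoconvex domains of finite type. We construct a bounded circular pseudoconvex domain with smooth real-algebraic boundary, together with an irreducible homogeneous algebraic variety transversal to the boundary. The Bergman module of the domain is $p$-essentially normal for large $p$, but the submodule and the quotient submodule determined by the variety are not essentially normal. Consequently the quotient defines no Brown-Douglas-Fillmore extension, and it has no resolution by essentially normal modules.
\end{abstract}
\maketitle

\section{Introduction}
Arveson \cite{Arv05} conjectured that the essential normality of the $d$-shift is inherited by its graded quotients. Douglas \cite{Dou06} refined the conjecture and formulated it on strongly pseudoconvex domains, with the aim of attaching a $K$-homology class, and hence an index theorem, to a singular variety. For Bergman spaces the geometric version reads as follows.

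\begin{cnj}
If $\Omega\subset\C^d$ is a bounded smooth strongly pseudoconvex domain and $V$ is an analytic subvariety near $\overline\Omega$ transversal to $\partial\Omega$, then the quotient submodule $M_V^\bot$ is $p$-essentially normal for $p>\dim_\C(V\cap\Omega)$.
\end{cnj}

Engli\v s and Eschmeier \cite{EnE15} treated homogeneous varieties in the ball that are smooth off the origin. Ding \cite{Din24} proved the conjecture for varieties that are smooth along the boundary, and did so in a class of strongly pseudoconvex manifolds. Principal submodules on strongly pseudoconvex domains were treated by Douglas, Guo and Wang \cite{DGW}. On the ball the problem has now been solved: Bruce and Dor-On \cite{BD26} and Ding, Fang and Tang \cite{DFT26a} settled the graded case, and \cite{DFT26b} covers all polynomial submodules of the Drury-Arveson and weighted Bergman spaces.

These theorems impose no condition on the singularities, which leaves the role of the domain to be understood. Strong pseudoconvexity is not needed for the Bergman module itself, which is $p$-essentially normal for large $p$ on every bounded smooth pseudoconvex domain of finite type. It is therefore natural to ask whether algebraic quotients inherit essential normality on all such domains. Jabbari and Tang \cite{JT} proved that they do for monomial ideals on egg domains. The purpose of this paper is to answer the general question in the negative, with a domain and an ideal that are both algebraic and both invariant under the circle.

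We first fix the terminology. Let $A^2(\Omega)$ be the Bergman space of a bounded domain $\Omega\subset\C^d$, and let $M_f$ be multiplication by $f$. For an algebraic variety $V$ put $M_V=\{f\in A^2(\Omega):f|_{V\cap\Omega}=0\}$. The coordinate multipliers act on $M_V$ by restriction and on $M_V^\bot$ by compression. We write $S_f$ for the compression of $M_f$.

\begin{defi}
A Hilbert module with coordinate operators $T_1,\dots,T_d$ is essentially normal if every $[T_i^*,T_j]$ is compact. It is $p$-essentially normal if every $[T_i^*,T_j]$ belongs to the Schatten class $\mathcal L^p$.
\end{defi}

\begin{thm}\label{main}
There exist an integer $d$, a real plurisubharmonic polynomial $\rho$ on $\C^d$ and an irreducible homogeneous algebraic variety $V\subset\C^d$ such that the following hold for $\Omega=\{\rho<1\}$.

(1) $\Omega$ is a bounded balanced pseudoconvex domain with smooth real-algebraic boundary, and in particular it is of finite type. It is strongly pseudoconvex outside the unit sphere of a linear subspace. The variety $V$ intersects $\partial\Omega$ transversally.

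(2) $A^2(\Omega)$ is $p$-essentially normal for all sufficiently large $p$.

(3) Neither $M_V$ nor $M_V^\bot$ is essentially normal. On each of them, one of the coordinate operators has a noncompact self-commutator.
\end{thm}

\begin{cor}
The geometric Arveson-Douglas Conjecture becomes false if strong pseudoconvexity is weakened to pseudoconvexity with real-analytic boundary. This is so even for homogeneous prime ideals, and even if only compactness of the commutators is required.
\end{cor}

The theorem does not contradict the conjecture as stated above. The dimension $d$ is very large and we have not tried to reduce it. We do not decide what happens for varieties that are smooth along the boundary, or when $\rho$ is a sum of squared moduli of holomorphic polynomials.

The proof has an analytic part and a combinatorial part. In the analytic part we construct a plurisubharmonic polynomial that carries a flat line bundle with irrational holonomy around a triangle of complex curves. The resulting weighted spaces have subquotients in which one Fourier mode is much cheaper, or much more expensive, than its neighbours. In the combinatorial part we use these subquotients as the zero tests of a counter, whose transition rules are the relations of an ideal. The counter links the terms of $(z_0^2+z_1^2)^n$ to one another. These terms are spread over a fixed part of the boundary as $n\to\infty$, and this prevents the projection onto the submodule from essentially commuting with $M_{z_1}$.

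The analytic tools are the Ohsawa-Takegoshi theorem and H\"ormander's division theorem. Exploiting a harmonic function with multivalued conjugate is an idea familiar from the worm domain \cite{DF77}. Counters with zero tests go back to Minsky \cite{Min61}, and Lemma \ref{closure} is a form of the usual linearization of rational expressions. Auxiliary variables were used by Shalit \cite[Section 5]{Sha11} to encode vector-valued modules as ideals.

Section 2 recalls the two $L^2$ theorems and constructs the polynomial and the counter. Section 3 contains two-sided estimates for certain restriction operators. Theorem \ref{main} is proved in Section 4, and Section 5 draws consequences for $K$-homology and for resolutions.

\section{Preliminaries}
We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the large parameters and of the functions involved, and $a\approx b$ if $a\lesssim b\lesssim a$. Area measure on $\C$ is denoted by $dA$.

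\subsection{Extension and division}
\begin{thm}[Ohsawa-Takegoshi]\label{OT}
Let $G\subset\C^n$ be a pseudoconvex domain and $\psi$ a smooth plurisubharmonic function on $G$. Let $g\in\mathcal O(G)$ satisfy $dg\ne0$ on $W=\{g=0\}$. Every $f\in\mathcal O(W)$ for which the right side below is finite has an extension $F\in\mathcal O(G)$ with
$$\int_G\frac{|F|^2e^{-\psi}}{(1+|g|^2)^2}\,dV\le C\int_W\frac{|f|^2e^{-\psi}}{|dg|^2}\,dV_W,$$
where $C$ depends only on $n$.
\end{thm}
This is \cite[Theorem 4.1]{Dem00} with $s=g$ and $\alpha=1$, for the trivial bundles $E$ and $L$ with the metrics $e^{-2}(1+|g|^2)^{-1}$ and $e^{-\psi}(1+|g|^2)^{-2}$.

\begin{thm}[{\cite[Theorem 7.6.11]{Hor}}]\label{Hdiv}
Let $f_1,\dots,f_N$ be polynomials and $\psi$ a Lipschitz plurisubharmonic function on $\C^d$. There are constants $C,N_1$ such that every polynomial $F$ in the ideal $(f_1,\dots,f_N)$ can be written as $\sum f_ag_a$, with $g_a$ entire and
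$$\sum_a\int|g_a|^2e^{-\psi}(1+|\zeta|^2)^{-N_1}dV\le C\int|F|^2e^{-\psi}dV.$$
\end{thm}

\begin{lem}\label{div}
Let $\Omega\subset\C^d$ be a bounded balanced pseudoconvex domain with Lipschitz Minkowski functional, and let $f_1,\dots,f_N$ be homogeneous polynomials. There is an $N_0$ such that every homogeneous $F\in(f_1,\dots,f_N)$ of large degree $n$ equals $\sum f_ag_a$, where the $g_a$ are polynomials and $\|g_a\|\lesssim n^{N_0}\|F\|$ in $A^2(\Omega)$.
\end{lem}
\begin{proof}
The Minkowski functional $\psi$ is plurisubharmonic because $\Omega$ is pseudoconvex. Apply Theorem \ref{Hdiv}. Since the weights are invariant under the circle, we may replace $g_a$ by its homogeneous component of degree $n-\deg f_a$. For $G$ homogeneous of degree $m$ we have
$$\int|G|^2\chi(\psi)\,dV=(2m+2d)\|G\|^2\int_0^\infty\chi(s)s^{2m+2d-1}ds.$$
Taking $\chi(s)=e^{-s}$ for $F$ and $\chi(s)=e^{-s}(1+s)^{-2N_1}$ for $g_a$ gives $\|g_a\|\lesssim n^{N_1+\deg f_a}\|F\|$.
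\end{proof}

\subsection{A plurisubharmonic polynomial with holonomy}
Let $q=e^{2\pi i\sqrt2}$. On $\C^2$, with coordinates $u=(x,y)$, put
$$P_1=xy-1,\qquad P_2=x-q,\qquad P_3=y-1,\qquad P=P_1P_2P_3.$$
The curves $C_i=\{P_i=0\}$ form a triangle. They cross transversally at the nodes
$$u_1=(q,1),\qquad u_2=(1,1),\qquad u_3=(q,q^{-1}),$$
where $u_k$ is the node not on $C_k$. Let $\sigma_1=x$ on $C_1$, and let $\sigma_2=1$ on $C_2$ and $\sigma_3=1$ on $C_3$. These functions have no zeros. They agree at $u_1$ and $u_2$, while $\sigma_1=q\sigma_2$ at $u_3$.

\begin{lem}\label{h}
There is a real polynomial $h\ge0$ on $\C^2$ such that $h=|\sigma_i|^2$ on each $C_i$ and $|t|^2h(u)$ is plurisubharmonic on $\C\times\C^2$.
\end{lem}
\begin{proof}
Throughout the proof $\{i,j,k\}=\{1,2,3\}$. The ideals $\mathfrak a_k=(P_i^5,P_j^5)$ have zero sets $\{u_k\}$, so they are pairwise comaximal. By the Chinese remainder theorem, choose polynomials $r_i$ with
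$$r_2\equiv r_3\equiv0\ \ (\mathfrak a_1),\qquad r_1\equiv r_3\equiv-y^{-1}\ \ (\mathfrak a_2),\qquad r_1\equiv0,\ r_2\equiv q^{-1}\ \ (\mathfrak a_3).$$
Put $s_1=x+P_1r_1$, $s_2=1+P_2r_2$ and $s_3=1+P_3r_3$. Then $s_i=\sigma_i$ on $C_i$, and
$$s_2\equiv s_3\equiv1\ \ (\mathfrak a_1),\qquad s_1\equiv s_3\equiv y^{-1}\ \ (\mathfrak a_2),\qquad s_1\equiv qs_2\equiv x\ \ (\mathfrak a_3).$$
Hence there is a polynomial $g_k$ that is congruent to a unimodular multiple of $s_i$ modulo $P_i^5$ and to a unimodular multiple of $s_j$ modulo $P_j^5$. Let $J_i$ be the ideal $(P_i^5,\bar P_i^5)$ of $\C[u,\bar u]$. Then $|g_k|^2-|s_i|^2\in J_i$, and therefore $|g_j|^2-|g_k|^2\in J_i$.

The $P_i$ have no common zero, so $1=\sum b_iP_i^5$ for some polynomials $b_i$. Put
$$h_0=\sum_i\operatorname{Re}(b_iP_i^5)\,|g_i|^2 .$$
Then $h_0-|g_k|^2\in J_iJ_j$. In particular $h_0=|\sigma_i|^2$ on $C_i$. Write $\langle u\rangle^2=1+|u|^2$. An element of $J_iJ_j$, its first derivatives and its complex Hessian are all $O(|P_iP_j|^4\langle u\rangle^C)$. At each point some $k$ satisfies $|P_k|\gtrsim\langle u\rangle^{-C}$. Since $|tg_k|^2$ is plurisubharmonic, the Levi form satisfies
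\begin{equation}\label{levi}
\operatorname{Levi}(|t|^2h_0)\ge-C_0\langle u\rangle^{C_0}|P|^4\big(|dt|^2+|t|^2|du|^2\big).
\end{equation}

Now let $\Psi=|tP|^2\langle u\rangle^{2m}$ with $m\ge1$. Where $tP\neq0$, put $\Xi=\partial\log\Psi=dt/t+dP/P+m\,\partial\log\langle u\rangle^2$. Then
$$\operatorname{Levi}(\Psi)\ge\Psi\big(|\Xi|^2+\langle u\rangle^{-4}|du|^2\big).$$
As $\deg P=4$, we also have $|P\,dt/t|^2+|P|^2|du|^2\le C_m\langle u\rangle^8(|\Xi|^2+|du|^2)$. Therefore
$$|P|^4\big(|dt|^2+|t|^2|du|^2\big)\le C_m\langle u\rangle^{12-2m}\operatorname{Levi}(\Psi),$$
and by continuity this holds everywhere. By \eqref{levi}, $|t|^2h$ is plurisubharmonic for $h=h_0+C_1|P|^2\langle u\rangle^{2m}$ if $2m\ge C_0+12$ and $C_1$ is large. Subharmonicity in $t$ gives $h\ge0$.
\end{proof}

\subsection{Circuits}
We identify finitely supported functions on $\Z^\mu$ with Laurent polynomials in $T_1,\dots,T_\mu$, and use the $\ell^2$ norm. Let $\Pi_i$ be multiplication by the indicator function of $\{j\in\Z^\mu:j_i=0\}$.

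\begin{defi}
A \emph{circuit} on $\Z^\mu$ consists of a finite set $E$ of \emph{wires}, a \emph{gate} $\Pi^{(e)}\in\{1,\Pi_i,1-\Pi_i:1\le i\le\mu\}$ for each wire, and finitely many equations $\sum_e\beta_e(T)Y_e=0$ with Laurent polynomial coefficients. A \emph{solution} is a tuple $Y=(Y_e)$ of finitely supported functions satisfying the equations. It is \emph{clean} if $\Pi^{(e)}Y_e=Y_e$ for all $e$. Its \emph{defect} $\df_Q(Y)$ on a set $Q\subset\Z^\mu$ is the norm of the restriction of $((1-\Pi^{(e)})Y_e)_e$ to $Q$.
\end{defi}

For each integer $b\ge2$ let $\Sigma_b$ be a subset of $\{0,\dots,b-1\}^\mu$, and let $X_b$ be an operator on $\C^{\Sigma_b}$. We call the family $X$ \emph{computable} if there are a circuit with two distinguished wires ``in'' and ``out'', both with gate $1$, and a constant $C$, such that the following hold for all $b$, with $Q=[-Cb,Cb]^\mu$.
\begin{enumerate}
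\item[(C1)] For every $f\in\C^{\Sigma_b}$ there is a clean solution supported in $Q$ with $Y_{\rm in}=f$, $Y_{\rm out}=X_bf$ and $\|Y\|\le b^C\|f\|$.
\item[(C2)] Every solution satisfies $\big\|Y_{\rm out}|_{\Sigma_b}-X_b(Y_{\rm in}|_{\Sigma_b})\big\|\le b^C\df_Q(Y)$.
\end{enumerate}

\begin{lem}\label{closure}
The identity is computable. Linear combinations and products of computable families on the same sets $\Sigma_b$ are computable, and so are their tensor products with the identity of $\C^{\Sigma_b'}$, for any $\Sigma'_b\subset\{0,\dots,b-1\}^{\mu'}$. If $X$ is computable and $\|X_b^{-1}\|\le b^{C'}$, then $X^{-1}$ is computable.
\end{lem}
\begin{proof}
For the identity use the equation $Y_{\rm out}=Y_{\rm in}$. For a linear combination, identify the inputs and add a wire equal to that combination of the outputs. For a product, identify the output of one circuit with the input of the other; the errors in (C2) are controlled because (C1) gives $\|X_b\|\le b^C$. For the tensor product, use the same equations on $\Z^{\mu+\mu'}$ and apply (C1) and (C2) on each slice. For the inverse, interchange input and output.
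\end{proof}

The next proposition provides a counter whose length is an arbitrarily high power of the size of the box that contains it.

\begin{prop}\label{counter}
Let $m_0\ge0$ be an integer. There are integers $\mu,C$ and a circuit on $\Z^\mu$, with three distinguished wires $0,1,2$ of gate $1$, having the following property. For $b\ge2$ put $n=b^{2^{m_0}}-1$ and $Q=[-Cb,Cb]^\mu$. There are distinct points $\bj_0,\dots,\bj_n\in Q$ such that:

(1) For $0\le m\le n$ there is a clean solution supported in $Q$, of norm at most $b^C$, with
$$Y_0=\delta_{\bj_m},\qquad Y_1=m\,\delta_{\bj_m},\qquad Y_2=(n-m)\,\delta_{\bj_{m+1}},$$
where $Y_2=0$ for $m=n$.

(2) For $1\le m\le n$ every solution satisfies
$$|Y_1(\bj_m)-mY_0(\bj_m)|+|Y_2(\bj_m)-(n-m+1)Y_0(\bj_{m-1})|\le b^C\df_Q(Y).$$
\end{prop}
\begin{proof}
For an ordered set of $n+1$ points, with corresponding basis $e_0,\dots,e_n$, let $J$ be the shift $Je_m=e_{m+1}$, $Je_n=0$. We show by induction on $m_0$ that $J$ and $J^*$ are computable on suitable ordered sets $\Sigma_b$ of $b^{2^{m_0}}$ points.

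For $m_0=0$ take $\Sigma_b=\{(m,b-1-m):0\le m<b\}$. The operator $(1-\Pi_1)T_1T_2^{-1}(1-\Pi_2)$ acts as $J$ on $\C^{\Sigma_b}$, and it preserves the functions that vanish on $\Sigma_b$. Consider the circuit
$$Y_{\rm in}=U+U',\qquad T_1T_2^{-1}U'=W+W',\qquad Y_{\rm out}=W',$$
where $U,U',W,W'$ have the gates $\Pi_2,1-\Pi_2,\Pi_1,1-\Pi_1$. Up to the defect, its solutions satisfy $U'=(1-\Pi_2)Y_{\rm in}$ and $W'=(1-\Pi_1)T_1T_2^{-1}U'$. Thus it computes $J$. Interchanging the two coordinates gives $J^*$.

Suppose that $J$ and $J^*$ are computable on $\Sigma_b$. Then so are the projections $E_0=1-JJ^*$ and $E_n=1-J^*J$ onto $e_0$ and $e_n$. Order $\Sigma_b\times\Sigma_b$ lexicographically, with the first index running faster. Its shift is
$$J\otimes1+\big(E_0(1-J^*)^{-1}E_n\big)\otimes J .$$
Since $\|(1-J^*)^{-1}\|\le n+1$, this shift and its adjoint are computable by Lemma \ref{closure}. This completes the induction.

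Let $\mathcal Ne_m=me_m$. Expanding the inverses in finite geometric series gives
$$(1\otimes E_0)(1-J\otimes J^*)^{-1}(1-J^*\otimes J)^{-1}(1\otimes E_0)=(\mathcal N+1)\otimes E_0 .$$
Indeed, $(1-J^*\otimes J)^{-1}$ sends $e_m\otimes e_0$ to $\sum_{s=0}^me_{m-s}\otimes e_s$, and the next two factors send each of these $m+1$ terms to $e_m\otimes e_0$. By Lemma \ref{closure}, $\mathcal N\otimes E_0$ and $J(n-\mathcal N)\otimes E_0$ are computable on $\Sigma_b\times\Sigma_b$. Join their circuits along a common input wire $0$, call the outputs $1$ and $2$, and let $\bj_m$ be the point corresponding to $e_m\otimes e_0$. Then (1) and (2) follow from (C1) and (C2).
\end{proof}

\section{Estimates for restriction operators}
Fix $h$ as in Lemma \ref{h} and put $D=\deg h+16$. On $\C^4$ we write $w=\lambda(1,x,y,t)$ when the first coordinate $\lambda$ is nonzero. Define
\begin{multline}\label{phi}
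\varphi(w)=|\lambda|^{2D-4}+|\lambda|^{2D-2}|t|^2h(x,y)+|\lambda|^{26}|P(x,y)|^2\\
+|\lambda|^{2D+2}\big(|x|^8+|y|^8+|xy|^{16}\big).
\end{multline}
Each term is a nonnegative polynomial in $(w,\bar w)$, homogeneous of positive degree under real dilations. Each term is also plurisubharmonic; for the second one, apply Lemma \ref{h} with $\lambda^{D-1}t$ in place of $t$. The function $\varphi$ is invariant under the $2$-torus that rotates $\lambda$ and $t$ and fixes $x$ and $y$.

\subsection{The restriction operators}
Let $\mathcal R=\C[w]\subset\C[\lambda^{\pm1},x,y,t]$. Suppose that $F\in\mathcal R$ vanishes whenever $\lambda\ne0$ and $(x,y)$ is a node. The restriction of $P/P_i$ to $C_i$ vanishes only at the two nodes on $C_i$, and these zeros are simple. We may therefore restrict $F$ to $C_i$, divide by $P/P_i$, and evaluate at a node $u_k\in C_i$. Call the result $R_{ik}F\in\C[\lambda^{\pm1},t]$. For $G\in\mathcal R$ we have $R_{ik}(GF)=G|_{u=u_k}\,R_{ik}F$.

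Let $\mathfrak k$ be the ideal of all such $F$ with $R_{21}F=R_{31}F$ and $R_{12}F=R_{32}F$. We define three ideals, each with a restriction operator at the remaining node $u_3$:
\begin{align*}
\mathfrak k_0&=\mathfrak k,&R_0&=R_{23};\\
\mathfrak k_+&=\{F\in\mathfrak k:R_{13}F=R_{23}F\},&R_+&=R_{23};\\
\mathfrak k_-&=\mathfrak k,&R_-&=R_{23}-R_{13}.
\end{align*}
These ideals are invariant under the torus, and the operators commute with it.

From now on $L$ tends to infinity through the integers with $\operatorname{dist}(L\sqrt2,\Z)\le1/L$. There are infinitely many of these by Dirichlet's theorem. Put
$$\tau=L^D,\quad\Theta=L^{D-13},\quad\Lambda=L^{1/16},\quad B=L^{1/32},$$
and $A=(D-2)L^2+(D-1)L-4$. For $|j|\le B$ let $\mathcal R_j$ be the space of elements of $\mathcal R$ of the form $\lambda^At^{L+j-1}f(x,y)$. We use the two norms
$$\|F\|_\sharp^2=\int_{\C^4}|F|^2e^{-\tau\varphi}dV,\qquad\|F\|_\flat^2=\int_{\mathcal U}|F|^2e^{-\tau\varphi}dV,$$
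where $\mathcal U=\{\tau\varphi\le L^3,\ |w|\le L^{-1/4}\}$. In terms of $r=L|\lambda|^2$,
\begin{multline}\label{tphi}
\tau\varphi=L^2r^{D-2}+Lr^{D-1}|t|^2h+\Theta r^{13}|P|^2\\
+L^{-1}r^{D+1}\big(|x|^8+|y|^8+|xy|^{16}\big).
\end{multline}
The volume element is $dV=|\lambda|^6dA(\lambda)dA(x)dA(y)dA(t)$.

Let $Z_0$ be the total mass of the measure
$$|\lambda|^{2A+6}|t'|^{2L-2}\exp\big(-L^2r^{D-2}-Lr^{D-1}|t'|^2\big)\,dA(\lambda)dA(t'),$$
and let $\mathbb E$ denote the average with respect to this measure. By the choice of $A$, the quantities $L^2r^{D-2}$ and $Lr^{D-1}|t'|^2$ are independent gamma variables, with shape parameters $L^2$ and $L$. A gamma variable $G$ of shape $a$ has mean and variance $a$, and $\mathbb E(G/a)^s=\exp O((s^2+|s|)/a)$ for $|s|\le a/2$. Since $B^2=o(L)$, we obtain
\begin{equation}\label{mom}
\mathbb E\big(r^s|t'|^{2j}\big)\lesssim1\qquad(|j|\le B,\ s\text{ fixed}).
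\end{equation}
By Chebyshev's inequality, the window
\begin{equation}\label{win}
|r-1|\le1/B,\qquad\big||t'|^2-1\big|\le1/B
\end{equation}
has probability tending to $1$. On this window $|t'|^{2j}\approx1$. Put $\kappa^2=Z_0\Lambda^2/\Theta$.

\subsection{Two-sided estimates}
For $F=\lambda^At^{L+j-1}f\in\mathfrak k\cap\mathcal R_j$, define numbers $U,U'$ by
$$R_{23}F=U\lambda^At^{L+j-1},\qquad R_{13}F=U'\lambda^At^{L+j-1}.$$

\begin{lem}\label{two}
Let $|j|\le B$.

(1) Every $F\in\mathfrak k\cap\mathcal R_j$ satisfies $\kappa\big(|U|+\Lambda|U'-q^{L+j}U|\big)\lesssim\|F\|_\flat$.

(2) Every pair $(U,U')\in\C^2$ arises from some $F\in\mathfrak k\cap\mathcal R_j$ with $\|F\|_\sharp\lesssim\kappa\big(|U|+\Lambda|U'-q^{L+j}U|\big)$.
\end{lem}
\begin{proof}
We use $x$ as the coordinate on $C_1$ and $C_3$, and $y$ as the coordinate on $C_2$. On $C_i$ let $P'$ be the partial derivative of $P$ in the other variable. Write
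\begin{equation}\label{fi}
f=(P/P_i)\,\sigma_i^{L+j}f_i\quad\text{on }C_i .
\end{equation}
Here $f_1$ is a Laurent polynomial and $f_2,f_3$ are polynomials. The definitions give
\begin{equation}\label{match}
\begin{gathered}
f_2(u_1)=f_3(u_1),\qquad f_3(u_2)=f_1(u_2),\\
U=f_2(u_3),\qquad U'=q^{L+j}f_1(u_3).
\end{gathered}
\end{equation}
Put $d\nu_1=|x|^{-2}dA(x)$, $d\nu_2=dA(y)$ and $d\nu_3=dA(x)$. With $dA$ taken in the coordinate of $C_i$, we have
\begin{equation}\label{res}
|f|^2h^{-L-j}|P'|^{-2}dA=|f_i|^2d\nu_i\quad\text{on }C_i .
\end{equation}
In both parts we substitute $t'=t\sqrt h$ in the $t$-integral, which produces the factor $h^{-L-j}$.

(1) On $C_2$ and $C_3$ consider the annulus where the coordinate has modulus in $[\Lambda/2,\Lambda]$. On $C_1$ consider the two annuli $\Lambda^2/2\le|x|\le\Lambda^2$ and $\Lambda^{-2}\le|x|\le2\Lambda^{-2}$. On all four annuli $|P'|\gtrsim1$. For a point $u$ of one of them, let $\Delta_u$ be the disc centred at $u$, in the direction of the other variable, of radius $\Theta^{-1/2}/|P'(u)|$. Since $\Theta=L^{\deg h+3}$, Taylor's formula shows that on $\Delta_u$
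$$|P|\lesssim\Theta^{-1/2},\quad|x|+|y|\lesssim\Lambda^2,\quad|xy|\lesssim\Lambda,\quad h=|\sigma_i(u)|^2\big(1+O(1/L)\big).$$
Suppose that $(x,y)\in\Delta_u$ and that $(r,t')$ lies in the window \eqref{win}. Then the last two terms of \eqref{tphi} are bounded, $\tau\varphi\lesssim L^2$, and $|w|\lesssim L^{-1/2}\Lambda^2=L^{-3/8}$. In particular $w\in\mathcal U$. Integrating in $(\lambda,t')$ over the window, we obtain for each annulus
$$\|F\|_\flat^2\gtrsim Z_0\int_{\bigcup_u\Delta_u}|f|^2h^{-L-j}dA(x)dA(y).$$
The function $h^{-L-j}$ is comparable to a constant on each $\Delta_u$. The sub-mean value inequality on these discs and \eqref{res} now bound the integral of $|f_i|^2d\nu_i$ over each annulus by $C\Lambda^2\varepsilon^2$, where $\varepsilon=\|F\|_\flat/\kappa$.

It follows that the $m$-th Taylor coefficients of $f_2$ and $f_3$ are $O(\varepsilon(2/\Lambda)^m)$, and that the $m$-th Laurent coefficient of $f_1$ is $O(\Lambda\varepsilon(2/\Lambda^2)^{|m|})$. The coordinates of the nodes have modulus one. Hence $|f_2(u_3)|\lesssim\varepsilon$, and the values of each $f_i$ at its two nodes differ by $O(\varepsilon/\Lambda)$. By \eqref{match}, $f_1(u_3)-f_2(u_3)=O(\varepsilon/\Lambda)$. This proves (1).

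(2) Take
$$f_2=f_3=U,\qquad f_1=U+(q^{-L-j}U'-U)\frac{x-1}{q-1},$$
so that \eqref{match} holds, and define $f$ on the curves by \eqref{fi}. Choose three lines in $\C^2$, one through each node and none equal to a $C_i$. Let $G$ be the pseudoconvex domain of all $(\lambda,x,y,t)$ with $\lambda\neq0$ and $(x,y)$ off these lines. Apply Theorem \ref{OT} on $G$ to $\lambda^At^{L+j-1}f$, with
$$g=\sqrt\tau\,\lambda^{13}P,\qquad\psi=\tau\varphi-|g|^2-6\log|\lambda| .$$
On $\{g=0\}$ the measure $|dg|^{-2}dV_W$ equals $(\Theta r^{13}|P'|^2)^{-1}dA\,dA(\lambda)\,dA(t)$. Since $e^{-|g|^2}\lesssim(1+|g|^2)^{-2}$, we get an extension $F$ with
$$\|F\|_\sharp^2\lesssim\frac{Z_0}{\Theta}\,\mathbb E\Big(r^{-13}|t'|^{2j}\sum_i\int_{C_i}|f_i|^2e^{-a(|x|^8+|y|^8+|xy|^{16})}d\nu_i\Big),$$
where $a=r^{D+1}/L$.

On $C_2$ and $C_3$ the term $|xy|^{16}$ shows that the integral is $O(a^{-1/8}|U|^2)$. On $C_1$ we have
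$$|f_1|^2\lesssim|U|^2\big(|x|+|x|^{-1}\big)+|U'-q^{L+j}U|^2\big(|x|^2+|x|^{-2}\big),$$
so the integral is $O(a^{-1/8}|U|^2+a^{-1/4}|U'-q^{L+j}U|^2)$. As $L^{1/8}=\Lambda^2$, the required bound follows from \eqref{mom}.

Finally, $F$ is locally square integrable on $\C^4$, so it extends to an entire function of $w$. Replace it by its component of the same torus weight as $\lambda^At^{L+j-1}$. This does not increase the norm or change the values on $\{g=0\}$. The component is a homogeneous entire function, hence a polynomial in $\mathcal R_j$. It belongs to $\mathfrak k$ by \eqref{fi} and \eqref{match}.
\end{proof}

Define
$$\omega_0(j)=1,\qquad\omega_+(j)=1+\Lambda|q^{L+j}-1|,\qquad\omega_-(j)=\Lambda/\omega_+(j).$$

\begin{prop}\label{gate}
Let $\gamma\in\{0,+,-\}$ and $|j|\le B$.

(1) If $F\in\mathfrak k_\gamma\cap\mathcal R_j$ and $R_\gamma F=\zeta\lambda^At^{L+j-1}$, then $\kappa\,\omega_\gamma(j)|\zeta|\lesssim\|F\|_\flat$.

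(2) There is such an $F$ with $\zeta=1$ and $\|F\|_\sharp\lesssim\kappa\,\omega_\gamma(j)$.

(3) $\omega_+(0)\lesssim1$ and $\omega_-(0)\gtrsim B^2$. For $j\ne0$, $\omega_+(j)\gtrsim B$ and $\omega_-(j)\lesssim B$.
\end{prop}
\begin{proof}
Put $\delta=U'-q^{L+j}U$. For $\gamma=0$, statements (1) and (2) follow from Lemma \ref{two}, with $\delta=0$ in (2). For $\gamma=+$ they follow from the same lemma with $U'=U$. For $\gamma=-$ we have $\zeta=(1-q^{L+j})U-\delta$, so $\omega_-(j)|\zeta|\le|U|+\Lambda|\delta|$. One of the choices $(U,\delta)=(0,-1)$ and $(U,\delta)=((1-q^{L+j})^{-1},0)$ gives $\zeta=1$ with $|U|+\Lambda|\delta|\le2\omega_-(j)$.

For (3), note that $|q^L-1|\le2\pi/L$. Since $\sqrt2$ is a quadratic irrational, $|q^j-1|\gtrsim1/|j|$ for $j\neq0$. Hence $|q^{L+j}-1|\gtrsim1/B$ for $0<|j|\le B$, and we use $\Lambda=B^2$.
\end{proof}

\section{The proof of Theorem \ref{main}}
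We first turn the circuit of Proposition \ref{counter} into a homogeneous ideal $I$. We then show that multiplication by $|z_1|^2$ moves certain elements of $I$ a definite distance away from $I$. In the last step $I$ is replaced by a prime ideal.

\subsection{The ideal and the domain}
Fix $m_0$ with $2^{m_0}>32D$. Take the circuit and the integers $\mu,C$ from Proposition \ref{counter}, and put
$$K=2C+3,\qquad k=32DK,\qquad\text{so that}\quad B^k=\tau^K .$$
We take $\mu k$ copies $w_{il}\in\C^4$ of the variable of Section 3, where $1\le i\le\mu$ and $1\le l\le k$. From now on $w=(w_{il})$.

For a wire $e$, let $\gamma(e,i)$ be $+$ if $\Pi^{(e)}=\Pi_i$, $-$ if $\Pi^{(e)}=1-\Pi_i$, and $0$ otherwise. Define the ideal $\mathfrak k_e\subset\C[w]$ and the operator $R_e$ on it by
$$\mathfrak k_e=\bigotimes_{i,l}\mathfrak k_{\gamma(e,i)},\qquad R_e=\bigotimes_{i,l}R_{\gamma(e,i)} .$$
Let $k_0=0$ for the wire $0$. Let $k_e=3K$ if the gate of $e$ has the form $1-\Pi_i$, and $k_e=K$ for all other wires. In the ring $\mathcal P=\C[z_0,z_1,z_2,\eta,(\xi_e)_{e\in E},w]$ put
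$$\chi_e=\xi_e\eta^{k_e}z_2^{3K-k_e},\qquad\mathcal K=(\xi)^2+\sum_e\chi_e\,\mathfrak k_e[z_0,z_1,z_2,\eta],$$
where $(\xi)$ is the ideal generated by the $\xi_e$. Each $F\in\mathcal K$ is congruent modulo $(\xi)^2$ to a unique sum $\sum\chi_eF_e$, and we put $Y_e(F)=R_eF_e$. Let $I$ be the set of all $F\in\mathcal K$ such that
\begin{enumerate}
\item[(I1)] the $Y_e(F)$ satisfy the equations of the circuit, with $T_i=\prod_lt_{il}$;
\item[(I2)] $z_0^2\,Y_1(F)=z_1^2\,Y_2(F)$.
\end{enumerate}
Multiplication by a $\xi_e$ maps $\mathcal K$ into $(\xi)^2$. Multiplication by any other coordinate multiplies all the $Y_e(F)$ by one and the same factor, because every $R_\gamma$ is an evaluation at $u_3$. Hence $I$ is an ideal. The $t_{il}$ have degree zero and the $\chi_e$ all have the same degree, so $I$ is homogeneous separately in $w$ and in the remaining variables. Choose generators $f_1,\dots,f_N$ that are homogeneous in this sense.

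Adjoin variables $v=(v_0,\dots,v_N)$, and let $z=(z_0,z_1,z_2,\eta,\xi,v)\in\C^\nu$. We define
\begin{equation}\label{dom}
\rho(z,w)=|z|^2+\Phi(w),\qquad\Phi(w)=\sum_{i,l}\varphi(w_{il})+|w|^{4D},
\end{equation}
and $\Omega=\{\rho<1\}\subset\C^d$ with $d=\nu+4\mu k$. Norms without a subscript are those of $L^2(\Omega)$.

\begin{prop}\label{amb}
The domain $\Omega$ has the properties listed in Theorem \ref{main} (1) and (2). Its Minkowski functional is Lipschitz, and every homogeneous variety intersects $\partial\Omega$ transversally.
\end{prop}
\begin{proof}
The polynomial $\rho$ is proper, invariant under the circle, plurisubharmonic, and strictly plurisubharmonic where $w\ne0$. It is a sum of nonnegative terms, each homogeneous of positive degree under real dilations. Its radial derivative is therefore positive on $\partial\Omega$. Thus $\Omega$ is bounded, balanced and pseudoconvex, and $\partial\Omega$ is smooth and transversal to the radial vector field. The weakly pseudoconvex points lie in $\{w=0,\ |z|=1\}$. The Minkowski functional is smooth off the origin and homogeneous of degree one, hence Lipschitz.

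A bounded pseudoconvex domain with real-analytic boundary is of finite type \cite{DF78,DA82} and satisfies a subelliptic estimate on $(0,1)$-forms \cite{DF78,Koh79}. So the $\bar\partial$-Neumann operator $\mathsf N$ maps $L^2$ boundedly into a Sobolev space of positive order, and $\mathsf N\in\mathcal L^p$ for large $p$. For a coordinate $\zeta_a$, let $H_a$ be the Hankel operator with symbol $\bar\zeta_a$. Then $\|H_af\|^2=\langle\mathsf N(f\,d\bar\zeta_a),f\,d\bar\zeta_a\rangle$, so $H_a\in\mathcal L^{2p}$. Hence $[M_{\zeta_a}^*,M_{\zeta_b}]=H_b^*H_a\in\mathcal L^p$.
\end{proof}

\subsection{Norm estimates}
Integration over the ball in $z$ gives
\begin{equation}\label{ball}
\|z^\alpha G(w)\|^2=\frac{\pi^\nu\alpha!}{(|\alpha|+\nu)!}\int_{\Phi<1}|G|^2(1-\Phi)^{|\alpha|+\nu}dV .
\end{equation}
Terms with different $\alpha$ are orthogonal. So are terms with different weights under the tori acting on the $w_{il}$. We extend $\|\cdot\|_\sharp$ and $\|\cdot\|_\flat$ to $\C[w]$ as tensor product norms. On $\{\Phi<1\}$ we have $(1-\Phi)^\tau\le e^{-\tau\sum\varphi}$. On $\mathcal U^{\mu k}$ both $\tau|w|^{4D}$ and $\tau\Phi^2$ are bounded, so that $(1-\Phi)^\tau\gtrsim e^{-\tau\sum\varphi}$ there. Therefore
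\begin{equation}\label{comp}
\|G\|_\flat^2\lesssim\int_{\Phi<1}|G|^2(1-\Phi)^\tau dV\le\|G\|_\sharp^2 .
\end{equation}
For $F=\sum z^\alpha G_\alpha$ with all $|\alpha|=\tau-\nu$, put $\|F\|_\sharp^2=\sum\pi^\nu\alpha!\,\|G_\alpha\|_\sharp^2/\tau!$. Then $\|F\|\le\|F\|_\sharp$.

We use Proposition \ref{counter} with $b=\lfloor(\tau/4)^{2^{-m_0}}\rfloor$. Then $n\sim\tau/4$, and $Q\subset[-B,B]^\mu$ for large $L$ by the choice of $m_0$. Put $s=\tau-\nu-2n-3K-1\sim\tau/2$. For $F\in\mathcal K$, $0\le m\le n$ and $j\in\Z^\mu$, let $Y_e^m(F)(j)$ be the coefficient in $Y_e(F)$ of
\begin{equation}\label{mono}
z_2^s\,z_0^{2n-2m}z_1^{2m}\prod_{i,l}\lambda_{il}^A\,t_{il}^{L+j_i-1}.
\end{equation}
If $F\in I$, then (I1) shows that each $Y^m(F)=(Y_e^m(F))_e$ is a solution of the circuit, and (I2) gives
\begin{equation}\label{link}
Y_1^m(F)=Y_2^{m-1}(F)\qquad(1\le m\le n).
\end{equation}
Define
$$c_m^2=\frac{\pi^\nu\kappa^{2\mu k}(s+3K)!\,(2n-2m)!\,(2m)!}{\tau!},\qquad W_e(j)=\tau^{-k_e/2}\prod_i\omega_{\gamma(e,i)}(j_i)^k .$$

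\begin{lem}\label{norms}
(1) Every $F\in\mathcal K$ satisfies
$$\sum_{e,m}\sum_{j\in Q}c_m^2W_e(j)^2|Y_e^m(F)(j)|^2\lesssim\|F\|^2 .$$

(2) Given $e$, $m$ and $j\in Q$, there is a homogeneous $F=\chi_ez_2^sz_0^{2n-2m}z_1^{2m}G(w)\in\mathcal K$, with $\deg G=\mu kA$, such that $Y_e(F)$ is the monomial \eqref{mono} and $\|F\|_\sharp\lesssim c_mW_e(j)$. These functions can be taken mutually orthogonal for $\|\cdot\|_\sharp$.

(3) $W_0=1$. For $e\ne0$ and $j\in Q$, we have $W_e(j)\lesssim\tau^{-K/2}$ if $\Pi^{(e)}\delta_j=\delta_j$, and $W_e(j)\gtrsim\tau^{K/2}$ if $\Pi^{(e)}\delta_j=0$.
\end{lem}
\begin{proof}
The monomial $z^\alpha=\chi_ez_2^sz_0^{2n-2m}z_1^{2m}$ has degree $\tau-\nu$. Since $s\approx\tau$,
$$\pi^\nu\kappa^{2\mu k}\alpha!/\tau!\approx\tau^{-k_e}c_m^2 .$$
The number $Y_e^m(F)(j)$ depends only on the component $z^\alpha G$ of $F$ with $G\in\bigotimes_{i,l}(\mathfrak k_{\gamma(e,i)}\cap\mathcal R_{j_i})$. These components are mutually orthogonal. On each of them the number is given by a tensor product of the functionals of Proposition \ref{gate}, and the norm of such a product is the product of the norms. Together with \eqref{ball} and \eqref{comp}, this proves (1). For (2), take the product of the functions provided by Proposition \ref{gate} (2).

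Statement (3) follows from Proposition \ref{gate} (3) and $B^k=\tau^K$. For the gate $\Pi_i$ the two bounds are $\tau^{-K/2}$ and $\tau^{-K/2}B^k$. For the gate $1-\Pi_i$ they are $\tau^{-3K/2}B^k$ and $\tau^{-3K/2}B^{2k}$.
\end{proof}

\subsection{The test functions}
Use Lemma \ref{norms} (2) to construct $F_m\in\mathcal K$ such that $Y^m(F_m)$ is the clean solution in Proposition \ref{counter} (1), and such that the $Y_e(F_m)$ contain no other monomials. By Lemma \ref{norms} (3),
$$\|F_m\|_\sharp\lesssim c_m\big(1+\tau^{C-K/2}\big)\lesssim c_m .$$
Put
$$F=\sum_{m=0}^n\binom nmF_m,\qquad F'=\sum_{m=0}^n\frac{2m}\tau\binom nmF_m,\qquad Z^2=\sum_{m=0}^n\binom nm^2c_m^2 .$$
Then $\|F\|_\sharp\lesssim Z$. The function $F$ satisfies (I1) by construction. It satisfies (I2) because
\begin{equation}\label{bin}
m\binom nm=(n-m+1)\binom n{m-1}.
\end{equation}
Thus $F\in I$. The relative sizes of its terms follow the discrete arcsine law:
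\begin{equation}\label{arc}
\theta_m:=\frac1{Z^2}\binom nm^2c_m^2=4^{-n}\binom{2m}m\binom{2n-2m}{n-m}\gtrsim\frac1\tau .
\end{equation}

\begin{prop}\label{far}
(1) $\big\||z_1|^2F-F'\big\|\lesssim\tau^{-1/2}Z$.

(2) $\|G-F'\|\gtrsim Z$ for every $G\in I$.
\end{prop}
\begin{proof}
(1) Consider a term $z^\alpha G_\alpha(w)$ of $F_m$, so that $\alpha$ has exponent $2m$ in $z_1$. Fix $w$, and normalize $|z^\alpha|^2dV(z)$ to a probability measure on the ball $|z|^2<1-\Phi$. The variable $|z_1|^2/(1-\Phi)$ then has a beta distribution, with mean $(2m+1)/(\tau+1)$ and variance at most $1/\tau$. Hence the mean of $(|z_1|^2-2m/\tau)^2$ is $O(\tau^{-1}+\Phi^2)$. Moreover,
$$\Phi^2(1-\Phi)^\tau\le\Phi^2e^{-\tau\Phi^2/2}e^{-\tau\Phi}\lesssim\tau^{-1}e^{-\tau\Phi}.$$
It follows that $\|(|z_1|^2-2m/\tau)z^\alpha G_\alpha\|^2\lesssim\tau^{-1}\|z^\alpha G_\alpha\|_\sharp^2$. These functions are orthogonal for different $\alpha$, and summation gives (1).

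(2) Let $\varepsilon=\|G-F'\|/Z$, and write $Y_0^m(G)(\bj_m)=\binom nmy_m$. The tuples $Y^m(F')$ are clean, so $Y^m(G)$ and $Y^m(G-F')$ have the same defect. Lemma \ref{norms} (1) and (3), applied to $G-F'\in\mathcal K$, give
\begin{equation}\label{twoest}
\df_Q(Y^m(G))\lesssim\frac{\tau^{-K/2}\varepsilon Z}{c_m},\qquad\sum_m\theta_m\Big|y_m-\frac{2m}\tau\Big|^2\lesssim\varepsilon^2 .
\end{equation}
Evaluate \eqref{link} for $G$ at $\bj_m$, and apply Proposition \ref{counter} (2) to the solutions $Y^m(G)$ and $Y^{m-1}(G)$. In view of \eqref{bin},
$$m\binom nm|y_m-y_{m-1}|\lesssim\tau^{C-K/2}\,\varepsilon Z\Big(\frac1{c_m}+\frac1{c_{m-1}}\Big).$$
The coefficient on the left is at least $\binom nm$ and at least $\binom n{m-1}$. By \eqref{arc}, $\binom nmc_m\gtrsim\tau^{-1/2}Z$ for all $m$. Therefore
$$|y_m-y_{m-1}|\lesssim\tau^{C+1/2-K/2}\varepsilon=\varepsilon/\tau ,$$
and so $|y_m-y_0|\lesssim\varepsilon$ for all $m$. Since $\sum\theta_m=1$, the second estimate in \eqref{twoest} yields
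$$\sum_m\theta_m\Big|y_0-\frac{2m}\tau\Big|^2\lesssim\varepsilon^2 .$$
As $\theta_m\gtrsim1/\tau$ and $n\approx\tau$, the left side is bounded below by a positive constant, whatever the value of $y_0$. Hence $\varepsilon\gtrsim1$.
\end{proof}

\subsection{Passage to a prime ideal}
Let $d_a=\deg f_a$, and let $N_0$ be given by Lemma \ref{div} for $\Omega$ and $f_1,\dots,f_N$. Fix an integer $\ell\ge\max(2N_0,d_1,\dots,d_N)$. Let $\mathfrak p$ be the kernel of the homomorphism $\C[z,w]\to\mathcal P[v_0^{\pm1}]$ that fixes $\mathcal P$ and $v_0$ and sends
$$v_a\longmapsto v_0^{-\ell}z_2^{\ell+1-d_a}f_a\qquad(1\le a\le N).$$
This homomorphism preserves degrees and its target is an integral domain. So $\mathfrak p$ is a homogeneous prime ideal. Let $V$ be its zero variety. The homogeneous expansion of a function in $A^2(\Omega)$ converges in norm, and the Nullstellensatz then shows that $M_V$ is the closure of $\mathfrak p$.

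\begin{lem}\label{prime}
(1) $\operatorname{dist}(F',M_V)\gtrsim Z$.

(2) There is a homogeneous $\widetilde F\in\mathfrak p$, of the same degree as $F$, with $\|\widetilde F-F\|\lesssim\tau^{-1/2}Z$.
\end{lem}
\begin{proof}
(1) Let $G\in\mathfrak p$. The coefficient of $v_0^0$ in the image of $G$ is $G|_{v=0}$ plus an element of $I$, and it vanishes. Hence $G|_{v=0}\in I$. Setting $v=0$ is an orthogonal projection in $A^2(\Omega)$ that fixes $F'$. The assertion follows from Proposition \ref{far} (2).

(2) Since $s\sim\tau/2$, we can write $F=z_2^{\ell+1}F_*$ for large $L$, and $F_*$ again belongs to $I$. By \eqref{ball} and the inequality $(1-\Phi)^{\tau-\ell-1}\lesssim e^{-\tau\Phi}$, we have $\|F_*\|\lesssim\|F\|_\sharp\lesssim Z$. The polynomial $F_*$ is homogeneous of degree $\tau+\mu kA+O(1)\approx\tau$. Lemma \ref{div} gives
$$F_*=\sum_af_ag_a,\qquad\|g_a\|\lesssim\tau^{N_0}Z .$$
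After applying orthogonal projections, we may assume that each $g_a$ is independent of $v$ and is homogeneous separately in $z$ and in $w$, of the degrees dictated by this equation. Its degree in $z$ is then $\tau+O(1)$. Put
$$\widetilde F=F-\sum_av_av_0^\ell z_2^{d_a}g_a .$$
The image of $\widetilde F$ is $F-z_2^{\ell+1}\sum f_ag_a=0$, so $\widetilde F\in\mathfrak p$. By \eqref{ball},
$$\|v_av_0^\ell g_a\|\lesssim\tau^{-(\ell+1)/2}\|g_a\|\lesssim\tau^{-1/2}Z .$$
Since $|z_2|\le1$ on $\Omega$, this proves (2).
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Parts (1) and (2) are contained in Proposition \ref{amb}. For (3), let
$$X=P_{M_V^\bot}M_{z_1}^*|_{M_V}.$$
The vectors $Z^{-1}z_1\widetilde F$ belong to $M_V$. They are bounded, and they are homogeneous of degrees tending to infinity, so they converge weakly to zero. The vector $M_{z_1}^*(z_1\widetilde F)$ is the Bergman projection of $|z_1|^2\widetilde F$. By Proposition \ref{far} (1) and Lemma \ref{prime} (2), it differs from $F'$ by $O(\tau^{-1/2}Z)$. Lemma \ref{prime} (1) now gives
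$$\big\|X(Z^{-1}z_1\widetilde F)\big\|\gtrsim1 .$$
Thus $X$ is not compact.

Let $R$ be the restriction of $M_{z_1}$ to $M_V$. The block matrix of $M_{z_1}$ with respect to $M_V\oplus M_V^\bot$ gives
\begin{align*}
[R^*,R]&=P_{M_V}[M_{z_1}^*,M_{z_1}]|_{M_V}+X^*X,\\
[S_{z_1}^*,S_{z_1}]&=P_{M_V^\bot}[M_{z_1}^*,M_{z_1}]|_{M_V^\bot}-XX^* .
\end{align*}
The commutator $[M_{z_1}^*,M_{z_1}]$ is compact by (2). Hence neither $[R^*,R]$ nor $[S_{z_1}^*,S_{z_1}]$ is compact.
\qed

\section{Applications}
In this section $\Omega$ and $V$ are as in Theorem \ref{main}.

\subsection{The $K$-homology class}
Douglas \cite{Dou06} obtains a class in $K_1(V\cap\partial\Omega)$ from the Toeplitz algebra of the quotient submodule. This requires that algebra to be commutative modulo the compact operators. Theorem \ref{main} (3) therefore has the following consequence.

\begin{prop}
The image in the Calkin algebra of the $C^*$-algebra generated by the coordinate operators of $M_V^\bot$ is noncommutative. In particular, these operators do not define an extension of the compact operators by $C(V\cap\partial\Omega)$.
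\end{prop}

\subsection{Resolutions}
Several of the positive results, for example those of \cite{JT}, are proved by resolving the submodule by essentially normal modules. The Fuglede-Putnam argument on which this method rests (see \cite{Dou06} and the proof in \cite{JT}) shows that here not even the first step of such a resolution exists.

\begin{prop}
The submodule $M_V$ is not the kernel of a bounded module map with closed range from $A^2(\Omega)$ to an essentially normal Hilbert module. Nor is it the range of a bounded module map from an essentially normal Hilbert module. In particular, neither $M_V$ nor $M_V^\bot$ is similar to an essentially normal Hilbert module.
\end{prop}
\begin{proof}
Let $\Gamma$ be a map of the first kind. Modulo compact operators it intertwines normal elements, so by the Fuglede-Putnam theorem it also intertwines their adjoints. Hence $\Gamma^*\Gamma$ commutes with $M_{z_1}$ modulo compact operators. As $\Gamma$ has closed range, $P_{M_V}$ is a continuous function of $\Gamma^*\Gamma$. So $[P_{M_V},M_{z_1}]$ is compact, which contradicts the noncompactness of $X$. For a map of the second kind the same argument applies to $\Gamma\Gamma^*$. The last assertion follows by composing a similarity with the quotient map or with the inclusion.
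\end{proof}

\end{document}
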